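# A one-page proof of the Lecomte–Ovsienko theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecomte and Ovsienko proved that differential operators on λ-densities over ℝⁿ have a unique projectively equivariant symbol map, and they gave a formula for it. We obtain existence, uniqueness and the formula together from two one-line identities in the algebra of differential operators. These identities factor the Casimir operator, up to constants, as $(E+\mu)(E+\mathrm{Div}+n-\mu)$, where $E$ is the degree operator and $\mu=(n+1)\lambda$. The proof uses only Leibniz's rule, Euler's identity for homogeneous functions, and elementary linear algebra.

## 1. The theorem

Fix $n\ge1$ and $\lambda\in\mathbb K$, where $\mathbb K=\mathbb R$ or $\mathbb C$. Let $\mathcal D$ be the algebra of differential operators on $\mathbb R^n$ with smooth $\mathbb K$-valued coefficients. Let
$$\mathcal S=C^\infty(\mathbb R^n)[\xi_1,\dots,\xi_n]=\bigoplus_{k\ge0}\mathcal S^k$$
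be the space of symbols, graded by degree in $\xi$. We identify $\mathcal D$ with $\mathcal S$ as a vector space by $f(x)\partial^\alpha\leftrightarrow f(x)\xi^\alpha$. Products of elements of $\mathcal D$ always mean composition.

A vector field $X=\sum_i X^i\partial_i$ acts on operators on $\lambda$-densities, and on symbols, by
$$\mathcal L_XA=[X+\lambda\operatorname{div}X,\;A],\qquad 
L_X=\sum_iX^i\frac{\partial}{\partial x_i}-\sum_{i,j}\frac{\partial X^j}{\partial x_i}\,\xi_j\frac{\partial}{\partial\xi_i}.$$
Say that a linear map *preserves degree* if it maps each $\mathcal S^k$ into itself, and *lowers degree* if it maps each $\mathcal S^k$ into $\bigoplus_{\ell<k}\mathcal S^\ell$. By Leibniz's rule,
$$L_X\text{ preserves degree, and }\mathcal L_X-L_X\text{ lowers degree.}\tag{1}$$
This is the usual statement that the principal symbol is a tensor.

The projective Lie algebra $\mathfrak g\cong\mathfrak{sl}(n+1,\mathbb R)$ is spanned by the fields $\partial_j$, $x_i\partial_j$ and $x_i\theta$, where $\theta=\sum_jx_j\partial_j$.

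A *symbol map* is a linear map $\sigma:\mathcal D\to\mathcal S$ that keeps highest-order terms unchanged, meaning that $\sigma-1$ lowers degree. Such a map is bijective, and $\sigma^{-1}-1$ also lowers degree. It is *equivariant* if $\sigma\mathcal L_X=L_X\sigma$ for all $X\in\mathfrak g$. No continuity or locality is assumed.

Finally, put
$$E=\sum_i\xi_i\frac{\partial}{\partial\xi_i},\qquad \mathrm{Div}=\sum_i\frac{\partial^2}{\partial x_i\,\partial\xi_i}.$$
On $\mathcal S^k$ we have $E=k$ and $\mathrm{Div}=k\operatorname{div}$, where $\operatorname{div}:\mathcal S^k\to\mathcal S^{k-1}$ is the divergence of symmetric tensors.

**Theorem** (Lecomte–Ovsienko [LO, Theorem 4.1]). *For every $\lambda$ there is a unique equivariant symbol map $\sigma$. On $\mathcal S^k$ it is the differential operator*
$$\sigma|_{\mathcal S^k}=\sum_{\ell=0}^k(-1)^{k-\ell}\,
\frac{\binom k\ell\binom{(n+1)\lambda+k-1}{k-\ell}}{\binom{k+\ell+n}{k-\ell}}\;\operatorname{div}^{\,k-\ell}.\tag{2}$$

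## 2. Earlier proofs, and what is new

The formula for $n=1$ is due to Cohen, Manin and Zagier [CMZ].

The original proof [LO] computes $\mathcal L_X$ in full for the quadratic fields, computes the commutators $[L_X,\mathrm{Div}^m]$, and solves a recursion. It proves uniqueness separately, using Casimir eigenvalues on symbols, a locality theorem and classical invariant theory. There are also approaches through Lie algebra cohomology [L], divergence-free lifts of symbols [B] and tractor calculus [ČS].

The simplest earlier proof I know uses the method of Duval, Lecomte and Ovsienko [DLO]. It is written out for the projective algebra, in wider settings, in [BHMP, §3.2] and [MR, §§3–4]; see also [CG]. Specialized to the theorem above, it has four parts.

1. Compute the lower-order terms $\mathcal L_X-L_X$ for $X\in\mathfrak g$.
2. Choose dual bases of $\mathfrak g$ adapted to its grading, and compute the Casimir operator on $\mathcal S^k$ by reduction to the Casimir operator of $\mathfrak{sl}(n)$ on symmetric tensors.
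3. Use part 1 to compute the difference between the Casimir operators of $\mathcal D$ and $\mathcal S$.
4. Match their eigenvectors by a triangular recursion.

**What is new.** The theorem is not new, and I keep the eigenvector principle of part 4 from [DLO]. The contribution is to remove parts 1–3, which contain the computational work. They are replaced by the two one-line identities (4) and (5) below, whose composite is the factorization (6).

As a result, the lower-order terms of $\mathcal L_X$ are never computed. No Casimir operator is computed on the symbol module, and the only property of $L_X$ used in the proof is (1). The Killing form, highest weights, invariant theory and locality are not needed. Section 3 shows every calculation and uses no result from the references.

The description of densities as homogeneous functions is classical. Writing a Casimir operator as two successive contractions has a finite-dimensional precedent for matrices on the fuzzy sphere [DHMO, eq. (26)]. The observation here is that, on differential operators in an affine chart, these contractions are simply $-(E+\mu)$ and $E+\mathrm{Div}+n-\mu$. To my knowledge this has not been used to prove the theorem.

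## 3. The proof

Put $\mu=(n+1)\lambda$. The indices $i,j$ run from $1$ to $n$, and $a,b,c,d$ run from $0$ to $n$.

### Step 1. Homogeneous coordinates

Define elements of $\mathcal D$ by
$$x_0=1,\qquad p_i=\partial_i,\qquad p_0=-\mu-\sum_ix_i\partial_i=n-\mu-\sum_i\partial_ix_i,\qquad e_{ab}=x_ap_b .$$
Extend a function $f$ on $\mathbb R^n$ to the half-space $z_0>0$ in $\mathbb R^{n+1}$ by $\tilde f(z)=z_0^{-\mu}f(z_1/z_0,\dots,z_n/z_0)$. By Euler's identity, $\partial\tilde f/\partial z_b$ restricts to $p_bf$ on $z_0=1$. So $e_{ab}$ is the action of $z_a\,\partial/\partial z_b$ on functions homogeneous of degree $-\mu$. Hence
$$[e_{cd},e_{ab}]=\delta_{da}e_{cb}-\delta_{bc}e_{ad}.\tag{3}$$

For $X=\partial_j,\ x_i\partial_j,\ -x_i\theta,\ -\theta$, the operator $X+\lambda\operatorname{div}X$ equals $e_{0j},\ e_{ij}+\lambda\delta_{ij},\ e_{i0},\ e_{00}+\lambda$ respectively. Thus the maps $\mathcal L_X$, $X\in\mathfrak g$, have the same span as the maps $[e_{ab},\,\cdot\,]$.

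### Step 2. The factorization

Under our identification, the maps $A\mapsto[A,x_i]$, $A\mapsto A\partial_i$ and $A\mapsto\partial_iA$ are $\partial/\partial\xi_i$, $\ \xi_i$ and $\xi_i+\partial/\partial x_i$. The two expressions for $p_0$ therefore give
$$\sum_ax_aAp_a=-\mu A-\sum_i[A,x_i]\,\partial_i=-(E+\mu)A,\tag{4}$$
$$\sum_bp_bAx_b=(n-\mu)A+\sum_i\partial_i\,[A,x_i]=(E+\mathrm{Div}+n-\mu)A.\tag{5}$$
Define
$$T(A)=-\sum_{a,b}e_{ab}\,A\,e_{ba}=-\sum_ax_a\Big(\sum_bp_bAx_b\Big)p_a .$$
By (4) and (5),
$$\boxed{\,T=(E+\mu)(E+\mathrm{Div}+n-\mu).\,}\tag{6}$$
In other words, for $P\in\mathcal S^k$,
$$T(P)=t_kP+(k-1+\mu)\,\mathrm{Div}P,\qquad t_k=(k+\mu)(k+n-\mu).\tag{7}$$
The numbers $t_k$ are pairwise distinct, because $t_k-t_\ell=(k-\ell)(k+\ell+n)$.

### Step 3. Two formal properties of $T$

**(a)** *Every $\mathcal L_X$, $X\in\mathfrak g$, commutes with $T$.* Indeed, by (3),
$$T([e_{cd},A])-[e_{cd},T(A)]=\sum_a(e_{ca}Ae_{ad}-e_{ad}Ae_{ca})+\sum_a(e_{ad}Ae_{ca}-e_{ca}Ae_{ad})=0 .$$

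**(b)** *A linear map that commutes with every $\mathcal L_X$, $X\in\mathfrak g$, commutes with $T$.* Indeed, $T(1)=t_0$ by (7), so expanding the brackets gives
$$\sum_{a,b}[e_{ab},[e_{ba},A]]=2T(A)-T(1)A-A\,T(1)=2(T-t_0)(A).$$

### Step 4. Diagonalizing $T$

Define a symbol map $\sigma$ by
$$\sigma|_{\mathcal S^k}=\sum_{\ell=0}^kC^k_\ell\,\mathrm{Div}^{k-\ell},\qquad 
C^k_\ell=\prod_{r=\ell+1}^k\frac{r-1+\mu}{t_\ell-t_r},\qquad C_k^k=1 .$$
This is the map (2). Indeed, with $m=k-\ell$,
$$C^k_\ell=\prod_{r=\ell+1}^k\frac{-(r-1+\mu)}{(r-\ell)(r+\ell+n)}=\frac{(-1)^m}{m!}\,\frac{\binom{\mu+k-1}{m}}{\binom{k+\ell+n}{m}},
\qquad \mathrm{Div}^m|_{\mathcal S^k}=\frac{k!}{\ell!}\operatorname{div}^m .$$

Let $P\in\mathcal S^k$. By (7), the part of $\sigma T(P)$ of degree $k$ is $t_kP$, and its part of degree $\ell<k$ is
$$\big(t_kC^k_\ell+(k-1+\mu)C^{k-1}_\ell\big)\mathrm{Div}^{k-\ell}P=t_\ell\,C^k_\ell\,\mathrm{Div}^{k-\ell}P .$$
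So $\sigma T\sigma^{-1}$ is multiplication by $t_\ell$ on each $\mathcal S^\ell$. Since the $t_\ell$ are distinct, its eigenspaces are exactly the $\mathcal S^\ell$. Consequently:
$$\text{if a linear map }F\text{ commutes with }T,\text{ then }\sigma F\sigma^{-1}\text{ preserves degree.}\tag{8}$$

### Step 5. Conclusion

*Existence.* Let $X\in\mathfrak g$. The map $\sigma\mathcal L_X\sigma^{-1}-L_X$ preserves degree, by (a) and (8). It also lowers degree, by (1) and because $\sigma$ is a symbol map. So it is zero, and $\sigma$ is equivariant.

*Uniqueness.* Let $\tau$ be any equivariant symbol map. Then $F=\sigma^{-1}\tau$ commutes with every $\mathcal L_X$, $X\in\mathfrak g$. By (b) and (8), the map $\tau\sigma^{-1}-1$ preserves degree. It also lowers degree, because $\sigma$ and $\tau$ are symbol maps. So it is zero, and $\tau=\sigma$. ∎

## 4. Two complements

The theorem is now proved. Two companion statements in [LO] also follow quickly.

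**The quantization map.** Let $P\in\mathcal S^k$ and write $\sigma^{-1}P=\sum_{\ell\le k}P_\ell$, with $P_\ell\in\mathcal S^\ell$ and $P_k=P$. By Step 4, $T$ multiplies this element by $t_k$. So (7) gives $(t_k-t_\ell)P_\ell=(\ell+\mu)\,\mathrm{Div}P_{\ell+1}$ for $\ell<k$. Hence
$$P_\ell=\Big(\prod_{r=\ell}^{k-1}\frac{r+\mu}{(k-r)(k+r+n)}\Big)\mathrm{Div}^{k-\ell}P
=\frac{\binom k\ell\binom{\mu+k-1}{k-\ell}}{\binom{2k+n-1}{k-\ell}}\operatorname{div}^{\,k-\ell}P .$$

**Uniqueness without the normalization.** *Every equivariant linear map $\tau:\mathcal D\to\mathcal S$ has the form $B\sigma$, where $B$ is a scalar on each $\mathcal S^k$.*

*Proof.* The map $B=\tau\sigma^{-1}$ commutes with $L_X$ for all $X\in\mathfrak g$. It preserves degree by (b) and (8). Fix $k$.

Since $B$ commutes with each $\partial/\partial x_i$, it preserves the constant-coefficient elements of $\mathcal S^k$. On these it commutes with the operators $\xi_j\,\partial/\partial\xi_i$. Those with $i=j$ force $B$ to be diagonal on monomials, and the others force the diagonal entries to agree. Call their common value $\beta_k$.

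Now let $P\in\mathcal S^k$ and $u\in\mathbb R^n$. As in [LO, §5], we use an Euler field, here $Z=\sum_i(x_i-u_i)\,\partial/\partial x_i$. On $\mathcal S^k$ we have $L_Z=Z-k$, so $B$ commutes with $Z$. Put
$$R(x,\xi)=\int_0^1\big(P(u+s(x-u),\xi)-P(u,\xi)\big)\,\frac{ds}{s}.$$
By Taylor's formula $R$ is smooth, so $R\in\mathcal S^k$. By the fundamental theorem of calculus, $P=P(u,\cdot)+ZR$. Therefore
$$BP=\beta_kP(u,\cdot)+Z(BR).$$
The last term vanishes at $x=u$. Since $u$ is arbitrary, $BP=\beta_kP$. ∎
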